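# An integrable and convergent full discretization of the coupled Yajima–Oikawa system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an integrable discretization, in both space and time, of the Yajima–Oikawa system with any number of short-wave components. It is given by explicit recursions and has a Lax pair. It shares infinitely many conserved densities with the semi-discrete system of Chen, Chen, Feng, Maruno and Ohta. One Pfaffian formula yields bright, dark and mixed solitons, breathers, and rogue waves of every order, for both the fully discrete and the semi-discrete system. We also prove that a symmetric version of the scheme converges at second order to every sufficiently smooth decaying solution of the continuous system, whatever its size and the signs of the couplings. The same error bound follows for the semi-discrete system.

## 1. Introduction

The nonlinear Schrödinger (NLS) equation and the Yajima–Oikawa (YO) system [1] are basic integrable models for wave packets. For the NLS equation, the Ablowitz–Ladik lattice and its time discretizations are classical [2, 3]. Less is known about the coupled YO system

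$$
{\rm i}S^{(\mu)}_t=S^{(\mu)}_{xx}+LS^{(\mu)},\qquad L_t=2\sum_{\mu=1}^Mc^{(\mu)}\big(|S^{(\mu)}|^2\big)_x ,\tag{1.1}
$$

where $S=(S^{(1)},\dots,S^{(M)})$ are short waves, $L$ is a long wave and the $c^{(\mu)}$ are real. Chen, Chen, Feng, Maruno and Ohta [4] found the semi-discretization

$$
{\rm i}S_{n,t}=u_n(S_{n+1}+S_{n-1}),\qquad(\ln u_n)_t=\sum_\mu c^{(\mu)}{\rm Re}\big(S^{(\mu)}_{n+1}\bar S^{(\mu)}_n-S^{(\mu)}_n\bar S^{(\mu)}_{n-1}\big),\tag{1.2}
$$

with $u_n=1+L_n/2$, together with its bright and dark Pfaffian solitons. They left mixed solitons open, and rogue waves of (1.2) were raised as a problem in [5].

A related $(2+1)$-dimensional lattice was studied by Yu and Xu [6]. Tsuchida obtained a Lax pair and conservation laws for (1.2) [7], as well as a different semi-discretization [8]. Willox and Hattori [9] gave a fully discrete YO system with one short wave, in complexified form. As noted in [4], it does not lead to a lattice of Ablowitz–Ladik type. All these works take the continuum limit formally. Convergence proofs for long wave–short wave equations, such as [10], concern schemes that are not designed to be integrable.

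The goal of this paper is a full discretization of (1.1) that contains (1.2), keeps its integrable structure and provably converges. To our knowledge, no such scheme has been given. We follow Suris's principle [3] of keeping the spectral problem fixed when time is discretized.

Section 2 presents the system, its Lax pair and its conservation laws. Sections 3 and 4 construct solitons and rogue waves. Section 5 proves convergence, and section 6 contains concluding remarks.

## 2. Integrable fully discrete coupled YO system

Put $S_n^{(\mu)}={\rm i}^nq^{(\mu)}_n$ and $q^{(M+\mu)}=\bar q^{(\mu)}$, so that $q\in\mathbb C^{2M}$. Define the skew bilinear form

$$
\omega(x,y)=x^{\mathsf T}Jy=\sum_{\mu=1}^M\frac{{\rm i}c^{(\mu)}}2\big(x^{(\mu)}y^{(M+\mu)}-x^{(M+\mu)}y^{(\mu)}\big).
$$

With $q=g/f$ and $u_n=f_{n+1}f_{n-1}/f_n^2$, the bilinear form of (1.2) is [4]

$$
D_tg_n\cdot f_n=g_{n+1}f_{n-1}-g_{n-1}f_{n+1},\qquad(D_t-c)f_n\cdot f_{n-1}=\omega(g_n,g_{n-1}).\tag{2.1}
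$$

Let $m$ be the discrete time, and let a tilde denote $m\to m+1$. For real constants $\gamma$ and $a$ with $0<|a|<1$, we propose

$$
\tilde g_nf_n-g_n\tilde f_n=a\,(g_{n+1}\tilde f_{n-1}-\tilde g_{n-1}f_{n+1}),\tag{2.2}
$$

$$
\tilde f_nf_{n-1}-a^2\tilde f_{n-2}f_{n+1}-\gamma\tilde f_{n-1}f_n=a\,\omega(g_n,\tilde g_{n-1}).\tag{2.3}
$$

If $t=am$ and $\gamma=1+ac+O(a^2)$, the terms of order $a$ give (2.1). Equation (2.2) is the bilinear discrete Moutard equation [11], which also occurs in the discretization of coupled modified KdV equations [12]. For $g=0$, (2.3) is the bilinear discrete Lotka–Volterra equation [13]. The new ingredient is their coupling.

Setting $v_n=\tilde f_nf_{n-1}/(\tilde f_{n-1}f_n)$ gives the **fully discrete coupled YO system**

$$
\begin{aligned}
&{\rm i}(\tilde S_n-S_n)=aW_n(S_{n+1}+\tilde S_{n-1}),\qquad W_n=u_n/v_n,\qquad \tilde u_n=W_nv_{n+1},\\
&v_n=\gamma+a^2u_nW_{n-1}+a\sum_\mu c^{(\mu)}{\rm Re}\Big(S_n^{(\mu)}\overline{\tilde S^{(\mu)}_{n-1}}\Big).
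\end{aligned}\tag{2.4}
$$

We always assume $u_nv_n\ne0$. Given $(S,u)$ and $(\tilde S_{n-1},W_{n-1})$, these equations yield $v_n,W_n,\tilde S_n,\tilde u_{n-1}$ in turn by rational operations. Since $u_nW_{n-1}=\tilde u_{n-1}W_n$, the inverse step is a similar recursion from right to left.

We abbreviate

$$
\kappa_n=a^2u_nW_{n-1},\quad\Gamma_n=v_n-\kappa_n,\quad\omega_n=\omega(q_n,\tilde q_{n-1}),\quad(K\psi)_n=u_n(\psi_{n+1}-\psi_{n-1}).
$$

The last equation of (2.4) reads $\Gamma_n=\gamma+a\omega_n$. The first says that each component of $q$ solves

$$
\tilde\psi_n-\psi_n=aW_n(\psi_{n+1}-\tilde\psi_{n-1}).\tag{2.5}
$$

Using (2.5) at $n-1$ and $n$, with $\tilde u_{n-1}=W_{n-1}v_n$, we find that every solution satisfies

$$
a(\tilde K\tilde\psi)_{n-1}=\Gamma_n\tilde\psi_{n-1}+\kappa_n\psi_{n+1}-v_n\psi_{n-1}.\tag{2.6}
$$

Join $(n,m)$ by *edges* to $(n+1,m)$ and to $(n-1,m+1)$. A face has the vertices

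$$A=(n,m),\quad B=(n+1,m),\quad C=(n-1,m+1),\quad D=(n,m+1).$$

For two solutions $\varphi,\psi$ of (2.5), the sum of $\varphi_y\psi_x-\varphi_x\psi_y$ over the edges $x\to y$ of the cycle $ABDC$ is

$$
(\varphi_B-\varphi_C)(\psi_A-\psi_D)+(\varphi_D-\varphi_A)(\psi_B-\psi_C)=0.\tag{2.7}
$$

For scalar $\psi$ and $\Phi\in\mathbb C^{2M}$, consider the linear problems

$$
(K\psi)_n-\omega(q_n,\Phi_n)=\lambda\psi_n,\qquad\Phi_{n+1}-\Phi_n=q_{n+1}\psi_n-q_n\psi_{n+1},\tag{2.8}
$$

$$
\begin{aligned}
(\gamma-a\lambda)\tilde\psi_{n-1}&=Y_n:=v_n\psi_{n-1}-\kappa_n\psi_{n+1}+a\,\omega(\tilde q_{n-1},\Phi_n),\\
\tilde\Phi_{n-1}-\Phi_n&=\tilde q_{n-1}\psi_n-q_n\tilde\psi_{n-1}.
\end{aligned}\tag{2.9}
$$

Problem (2.8) is Tsuchida's spectral problem [7] in another gauge. His scalar function is ${\rm i}^n\psi_n$, and his vector functions are rescaled components of $q_n\psi_{n-1}-\Phi_n$.

**Theorem 2.1.** *Let (2.4) hold and let $a\lambda\neq\gamma$. Then (2.9) maps solutions of (2.8) to solutions of (2.8) at time $m+1$. Moreover, (2.4) has infinitely many independent local conserved densities, which depend on neither $a$ nor $\gamma$.*

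**Proof.** At first assume only the second equation of (2.8). Put

$$E_n=(K\psi)_n-\omega(q_n,\Phi_n),\qquad z=\tilde q_n-aW_nq_{n+1}=q_n-aW_n\tilde q_{n-1}.$$

Eliminating $\psi_{n+2}$ and $\psi_{n-1}$ in favour of $E$ gives

$$
Y_{n+1}=\Gamma_{n+1}\psi_n-a^2W_nE_{n+1}+a\,\omega(z,\Phi_{n+1}),\qquad aW_nY_n=aW_n\Gamma_n\psi_{n+1}-aE_n-a\,\omega(z,\Phi_n).
$$

Also $\omega(z,\Phi_{n+1}-\Phi_n)=-\omega_{n+1}\psi_n-aW_n\omega_n\psi_{n+1}$. Therefore

$$
Y_{n+1}+aW_nY_n=(\gamma\psi-aE)_n+aW_n(\gamma\psi-aE)_{n+1}.\tag{2.10}
$$

For $E=\lambda\psi$ this is (2.5). By (2.7), the second equation of (2.8) then holds at time $m+1$. Finally, (2.6) and (2.9) give the first equation:

$$
(\tilde K\tilde\psi)_{n-1}=(\lambda+\omega_n)\tilde\psi_{n-1}+\omega(\tilde q_{n-1},\Phi_n)=\lambda\tilde\psi_{n-1}+\omega(\tilde q_{n-1},\tilde\Phi_{n-1}).
$$

For the conservation laws we use the Riccati method, as in [7]. With $R_n=\psi_{n-1}/\psi_n$ and $\chi_n=\Phi_n/\psi_n$, (2.8) becomes

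$$
R_{n+1}=\frac{u_n}{\lambda+\omega(q_n,\chi_n)+u_nR_n},\qquad\chi_{n+1}=R_{n+1}(\chi_n+q_{n+1})-q_n .
$$

This system has a unique solution in formal power series of $1/\lambda$, and its coefficients are local. By (2.9), $r_n=\tilde\psi_{n-1}/\psi_n=aW_{n-1}+O(1/\lambda)$ is also a local series. Thus $R_{n+1}r_n/r_{n+1}$ and $(\chi_n+\tilde q_{n-1})/r_n-q_n$ are power series, and by uniqueness they equal $\tilde R_n$ and $\tilde\chi_{n-1}$. Hence

$$
\ln\tilde R_n-\ln R_n=\ln\frac{R_{n+1}}{r_{n+1}}-\ln\frac{R_n}{r_n}.
$$

So every coefficient of $\ln(\lambda R_{n+1})=\ln u_n+\omega(q_n,q_{n-1})/\lambda+\cdots$ is a conserved density. For $q=0$ and constant $u$, the coefficient of $\lambda^{-2k}$ is $\frac{(-1)^k}{2k}\binom{2k}{k}u^{2k}$. These densities are therefore linearly independent modulo total differences. $\square$

The densities are determined by (2.8) alone, so the semi-discrete system (1.2) conserves them too.

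## 3. Bright, dark and mixed soliton solutions

We begin with a transformation that acts on any solution. Its first half is the vectorial Moutard transformation [11, 14]. The point to be proved is that condition (3.3) below preserves (2.3).

**Lemma 3.1.** *Let $f$ and $g=fq$ solve (2.2)–(2.3). Let $\theta$ be a column of an even number of solutions of (2.5). Suppose that a matrix $\Phi$, a skew matrix $\Omega$ and a constant matrix $\Lambda$ satisfy*

$$
\Phi_y-\Phi_x=q_y\theta_x^{\mathsf T}-q_x\theta_y^{\mathsf T},\qquad\Omega_y-\Omega_x=\theta_y\theta_x^{\mathsf T}-\theta_x\theta_y^{\mathsf T}\quad\text{on every edge},\tag{3.1}
$$

$$
K\theta+\Phi^{\mathsf T}Jq=\Lambda\theta,\tag{3.2}
$$

$$
\Lambda\Omega_n+\Omega_n\Lambda^{\mathsf T}=u_n(\theta_{n+1}\theta_{n-1}^{\mathsf T}-\theta_{n-1}\theta_{n+1}^{\mathsf T})+\Phi_n^{\mathsf T}J\Phi_n.\tag{3.3}
$$

*Put $\tau={\rm Pf}\,\Omega$. Then $f'=f\tau$ and $g'=f'q'$, with $q'=q-\Phi\Omega^{-1}\theta$, satisfy (2.2)–(2.3) with the same $\gamma$, wherever the values of $\tau$ involved are nonzero.*

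**Proof.** We use the identity ${\rm Pf}(\Omega+bd^{\mathsf T}-db^{\mathsf T})=(1+d^{\mathsf T}\Omega^{-1}b)\,{\rm Pf}\,\Omega$. Put

$$
\xi=\Omega^{-1}\theta,\qquad X=\begin{pmatrix}\Omega\\ \Phi\end{pmatrix},\qquad\Theta=\begin{pmatrix}\theta\\ q\end{pmatrix},\qquad\Theta'=\begin{pmatrix}0\\ q'\end{pmatrix}.
$$

If $y$ is $x$ or a neighbour of $x$, then (3.1) gives

$$
\xi_x^{\mathsf T}\theta_y=1-\tau_y/\tau_x,\qquad X_y\xi_x=(\tau_y/\tau_x)\Theta_x-\Theta'_x.\tag{3.4}
$$

On a face, with $w=aW_n$, equations (2.5) and (3.1) give

$$\Omega_D-\Omega_A=w(\theta_B\theta_C^{\mathsf T}-\theta_C\theta_B^{\mathsf T}),\qquad X_B-X_C=(\Theta_D\theta_A^{\mathsf T}-\Theta_A\theta_D^{\mathsf T})/w.$$

Hence

$$
\tau_D/\tau_A=1+w\,\theta_C^{\mathsf T}\Omega_A^{-1}\theta_B,\qquad\tau_C/\tau_B=1+\theta_D^{\mathsf T}\Omega_B^{-1}\theta_A/w.\tag{3.5}
$$

With (3.4) we also obtain

$$
\begin{aligned}
X_B(\xi_B-\xi_C)&=\frac{\tau_A\Theta_D-\tau_D\Theta_A}{w\tau_C}-(\Theta_B'-\Theta_C'),\\
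X_B(\xi_D-\xi_A)&=\frac{\tau_B(\tau_A\Theta_D-\tau_D\Theta_A)}{\tau_A\tau_D}-(\Theta_D'-\Theta_A').
\end{aligned}
$$

Let $w'=w\tau_B\tau_C/(\tau_A\tau_D)=aW_n'$. The upper blocks show that $\xi_D-\xi_A=w'(\xi_B-\xi_C)$. The lower blocks then give the same equation for $q'$, which is (2.2).

For (2.3), take $x=(n,m)$ and $y=(n-1,m+1)$, and label the points $(n\pm1,m)$ by $\pm$. Put

$$\eta=\tau_y/\tau_x,\qquad\eta_\pm=\tau_\pm/\tau_x,\qquad s_\pm=\theta_\pm^{\mathsf T}\Omega_x^{-1}\theta_y=\eta\,\theta_\pm^{\mathsf T}\xi_y.$$

Multiply (3.3) at $x$ by $\xi_x^{\mathsf T}$ on the left and by $\xi_y$ on the right. The left side becomes $\eta^{-1}\xi_x^{\mathsf T}\Lambda\theta_y-\xi_y^{\mathsf T}\Lambda\theta_x$. Insert (3.2) and the relations

$$\Phi_y\xi_x=\eta q_x-q_x',\qquad\Phi_x\xi_y=\eta^{-1}q_y-q_y',\qquad\Phi_x\xi_x=q_x-q_x'.$$

The terms pairing $q$ with $q'$ cancel, leaving

$$
\omega_n'-\omega_n=\eta^{-1}\xi_x^{\mathsf T}(K\theta)_y-\xi_y^{\mathsf T}(K\theta)_x-u_n\,\xi_x^{\mathsf T}(\theta_+\theta_-^{\mathsf T}-\theta_-\theta_+^{\mathsf T})\xi_y .
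$$

By (2.6) and (3.4), this is

$$
a\eta(\omega_n'-\omega_n)=-\eta\Gamma_n+v_n\eta_-(1-aW_ns_+)-\kappa_n\eta_+\Big(1-\frac{s_-}{aW_{n-1}}\Big).
$$

By (3.5), the two brackets equal $\tau_{(n,m+1)}/\tau_x$ and $\tau_{(n-2,m+1)}/\tau_x$. The right side is therefore $\eta(-\Gamma_n+v_n'-\kappa_n')$. Thus $\Gamma_n'-a\omega_n'=\Gamma_n-a\omega_n=\gamma$. $\square$

We apply the lemma to plane waves. Define

$$
\sigma(p)=\frac{1+ap}{1+a/p},\qquad e(p)=p^n\sigma(p)^m,\qquad P(p,r)=\frac{p-r}{pr-1}.
$$

Take the seed $f=1$, $q^{(\mu)}=\rho_\mu e(\alpha_\mu)$, with $|\alpha_\mu|=1$ and $\rho_\mu\ge0$. It solves (2.2)–(2.3) with the constant $\gamma=1-a^2-a\omega_n$. We call component $\mu$ *bright* if $\rho_\mu=0$ and *dark* otherwise.

For this seed $e(p)$ solves (2.5). A direct calculation gives

$$
P\big(P(\alpha,p),P(\alpha,r)\big)=P(p,r),\qquad\Big(p-\frac1p+r-\frac1r\Big)P(p,r)=\frac pr-\frac rp ,\tag{3.6}
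$$

where $\alpha^2\neq1$. Since $\sigma(p)/p=P(-1/a,p)$, the first identity shows that $P(p,r)e(p)e(r)$ has increment $e_y(p)e_x(r)-e_x(p)e_y(r)$ along both kinds of edges.

Let $\phi(p)\in\mathbb C^{2M}$ have the components $P(\alpha_\mu,p)q^{(\mu)}$ and $P(\alpha_\mu,p)^{-1}q^{(M+\mu)}$. Let $b$ be a constant vector supported on the bright components. Then $\psi=e(p)$ and $\Phi=\phi(p)\psi+b$ solve (2.8), with

$$
\lambda(p)=p-\frac1p+\sum_\mu\frac{{\rm i}c^{(\mu)}\rho_\mu^2}2\Big(P(\alpha_\mu,p)-\frac1{P(\alpha_\mu,p)}\Big)
=\Big(p-\frac1p\Big)\Big(1-\sum_\mu\frac{c^{(\mu)}\rho_\mu^2\,{\rm Im}\,\alpha_\mu}{p+1/p-2{\rm Re}\,\alpha_\mu}\Big).
$$

Applying (3.6) term by term gives

$$
\big(\lambda(p)+\lambda(r)\big)P(p,r)=\frac pr-\frac rp+\omega\big(\phi(p),\phi(r)\big).\tag{3.7}
$$

(Components with $\alpha_\mu^2=1$ contribute zero to both sides.) Hence (3.3) reduces to a condition on the integration constants in $\Omega$, which leads to the following theorem.

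**Theorem 3.1.** *Let $p_1,\dots,p_{2N}$ be distinct, with $p_jp_k\ne1$. Let $z_j\in\mathbb C$, let the vectors $b_j$ be supported on the bright components, and let $C$ be a constant skew matrix with*

$$
\big(\lambda(p_j)+\lambda(p_k)\big)C_{jk}=\omega(b_j,b_k).\tag{3.8}
$$

*With $j^*=2N+1-j$, assume that $p_{j^*}=\bar p_j$, $z_{j^*}=\bar z_j$ and $C_{j^*k^*}=\bar C_{jk}$, and that $b_{j^*}$ is $\bar b_j$ with its two halves exchanged. Put*

$$
\theta_j=z_je(p_j),\qquad\Phi_j=\phi(p_j)\theta_j+b_j,\qquad\Omega_{jk}=C_{jk}+P(p_j,p_k)\theta_j\theta_k ,
$$

*and let $\Phi^{(\mu)}$ be the $\mu$th row of $\Phi=(\Phi_1,\dots,\Phi_{2N})$. For almost all $(z_1,\dots,z_N)$, the Pfaffians*

$$
f={\rm Pf}\,\Omega,\qquad g^{(\mu)}={\rm Pf}\begin{pmatrix}\Omega&\theta&\Phi^{(\mu)\mathsf T}\\-\theta^{\mathsf T}&0&\rho_\mu e(\alpha_\mu)\\-\Phi^{(\mu)}&-\rho_\mu e(\alpha_\mu)&0\end{pmatrix}\tag{3.9}
$$

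*define a solution of (2.4) on all of $\mathbb Z^2$, with $u$ and $v$ real.*

**Proof.** Conditions (3.1)–(3.3) hold with $\Lambda={\rm diag}\,\lambda(p_j)$, by (3.7) and (3.8). The Schur complement formula gives $g^{(\mu)}=fq'^{(\mu)}$.

Complex conjugation amounts to the permutation $j\to j^*$ together with the exchange of the halves of $\mathbb C^{2M}$. Hence $q'^{(M+\mu)}=\bar q'^{(\mu)}$ and $\bar f=(-1)^Nf$.

At each lattice point, $f$ is a polynomial in $z,\bar z$. By Schur's Pfaffian identity, its top term is $\prod_{j<k}P(p_j,p_k)\prod_j\theta_j$, which is nonzero. A countable union of zero sets of nonzero polynomials has measure zero. $\square$

The theorem contains the following families.

- **Bright solitons:** all $\rho_\mu=0$, with $C$ determined by (3.8).
- **Dark solitons:** $b_j=0$ and ${\rm Re}\,\lambda(p_j)=0$, with only the entries $C_{jj^*}$ nonzero. This is the constraint found in [4].
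- **Mixed solitons:** bright and dark components in any numbers, with $b_j\neq0$.
- **Breathers:** $b_j=0$, with $C_{jk}\neq0$ for pairs $k\neq j^*$ such that $\lambda(p_j)+\lambda(p_k)=0$.

**Mixed one-soliton solution.** Take $N=1$, $p_1=p$ and $b_2=(B,0)$. Suppose that $h=\sum_\mu c^{(\mu)}|B^{(\mu)}|^2$ and ${\rm Re}\,\lambda(p)$ are nonzero. Then $C_{12}=-{\rm i}h/(4{\rm Re}\,\lambda(p))$ and

$$
f=C_{12}(1+E),\qquad E=-\frac{8\,{\rm Im}\,p\;{\rm Re}\,\lambda(p)}{h(|p|^2-1)}|\theta_1|^2 .
$$

The bright and dark components are, respectively,

$$
q^{(\mu)}=-\frac{B^{(\mu)}\theta_1}{C_{12}(1+E)},\qquad q^{(\mu)}=\rho_\mu e(\alpha_\mu)\frac{1+P(\alpha_\mu,p)P(\alpha_\mu,\bar p)E}{1+E}.
$$

If the coefficient in $E$ is positive, the solution is regular for every $z_1$, and $u>0$.

## 4. Rogue wave solutions

Rogue waves arise from critical points of $\lambda$. The use of Taylor coefficients in an adapted local coordinate follows the determinant constructions of [5, 15, 16].

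Let $p_0$ be a simple zero of $\lambda'$ that is neither real nor on the unit circle. Choose a local coordinate $k$ with $p(0)=p_0$ and $\lambda(p(k))=\lambda(p_0)+k^2$. For any holomorphic germ $Z(k)$ with $Z(0)\neq0$, put

$$
p^1=p(k),\qquad p^2=\frac1{p(k)},\qquad\theta^1=Z(k)\,e(p^1),\qquad\theta^2=\frac{p'(k)\,e(p^2)}{(p(k)^2-1)Z(k)}.
$$

Let $p^3,\theta^3$ and $p^4,\theta^4$ be the series whose coefficients are conjugate to those of $p^1,\theta^1$ and $p^2,\theta^2$. For $s,s'\in\{1,2,3,4\}$, define $\Phi^s=\phi(p^s)\theta^s$ and

$$
\Omega^{ss'}(k,l)=P\big(p^s(k),p^{s'}(l)\big)\theta^s(k)\theta^{s'}(l)-\frac{\epsilon^{ss'}}{k-l}.
$$

Here $\epsilon^{ss'}=1$ if $\{s,s'\}$ is $\{1,2\}$ or $\{3,4\}$, and $\epsilon^{ss'}=0$ otherwise. The normalization of $\theta^2$ makes the pole at $k=l$ cancel. So all these kernels are holomorphic at the origin.

**Theorem 4.1.** *Let $N\ge1$ and $I=\{N-1,N-3,\dots\}\cap\mathbb Z_{\ge0}$. Form $\theta$, $\Phi$ and $\Omega$ from the coefficients of $k^i$ and $k^il^j$, with $i,j\in I$, in the series above.*

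*Then $f$ in (3.9) is a polynomial in $(n,m)$ of degree $N(N+1)$, and (3.9) solves (2.4) wherever the values of $f$ involved are nonzero. As $R=|n|+|m|\to\infty$,*

$$
q^{(\mu)}=\rho_\mu e(\alpha_\mu)+O(1/R),\qquad u=1+O(1/R).
$$

*After the replacement $Z\to Z{\rm e}^{\zeta_0k}$, the function $f$ has no zero on $\mathbb Z^2$ for almost all $\zeta_0\in\mathbb C$.*

**Proof.** Relations (3.1) pass to Taylor coefficients. Since $\lambda(1/p)=-\lambda(p)$, each $\lambda(p^s(k))$ is a constant plus or minus $k^2$. Multiplication by it acts on the coefficients indexed by $I$ as a triangular matrix. This gives $\Lambda$ and (3.2).

By (3.7), the generating series of (3.3) fails only in the blocks with $\epsilon^{ss'}=1$. There the defect is $\pm(k^2-l^2)/(k-l)=\pm(k+l)$, which contains no monomial $k^il^j$ with $i\equiv j\pmod 2$. Thus (3.3) holds and Lemma 3.1 applies. Reality follows as in Theorem 3.1.

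Remove the factors $e(p^s(0))$ from the rows and columns. This changes neither $f$ nor $q$, and all entries become polynomial in $(n,m)$, apart from the plane-wave factors in $\Phi$. Put

$$
\zeta=\frac{p'(0)}{p_0}(n+\beta m),\qquad\beta=\frac{p_0\sigma'(p_0)}{\sigma(p_0)}=\frac{a(p_0+1/p_0)+2a^2}{1+a^2+a(p_0+1/p_0)}.
$$

Since $p_0+1/p_0$ is not real, neither is $\beta$. Hence $|\zeta|$ is comparable to $R$.

The $i$th coefficients of $\theta^s$ and $\Phi^s$ are $O(R^i)$, and the $(i,j)$ entries of blocks with $\epsilon^{ss'}=0$ are $O(R^{i+j})$. In $\Omega^{12}$ the top-degree terms come from $({\rm e}^{\zeta(k-l)}-1)/(k-l)$, so

$$
\Omega^{12}_{ij}=\frac{(-1)^j\zeta^{i+j+1}}{i!\,j!\,(i+j+1)}+O(R^{i+j}).
$$

The matrix $(1/(i+j+1))_{i,j\in I}$ is positive definite. Therefore the top-degree part of $f$ is a nonzero multiple of $|\zeta|^{2\sum_I(2i+1)}=|\zeta|^{N(N+1)}$, which gives $u=1+O(1/R)$.

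Next scale the index $i$ by $R^{-i-1/2}$. For large $R$ the scaled $\Omega$ has a bounded inverse, while the scaled $\theta$ and $\Phi$ are $O(R^{-1/2})$. Hence $\Phi\Omega^{-1}\theta=O(1/R)$.

Finally, the replacement of $Z$ shifts $\zeta$ by $\zeta_0$. By the same degree count, $f$ is a nonzero polynomial in $\zeta_0,\bar\zeta_0$ at each lattice point. $\square$

**Fundamental rogue wave.** For $N=1$, expanding the $4\times4$ Pfaffian gives, up to a constant factor,

$$
f=|n+\beta m+s_0|^2+\frac{|p_0|^2}{(|p_0|^2-1)^2}-\frac{|p_0|^2}{|p_0-\bar p_0|^2},\qquad s_0\in\mathbb C .
$$

It is positive for every $s_0$ exactly when $|p_0+1/p_0|<2$.

For $M=1$ and $\alpha_1=-{\rm i}$, the background $S$ is constant in space. The equation $\lambda'=0$ becomes $(p+1/p)^3=-4c^{(1)}\rho_1^2$. Thus rogue waves of all orders exist whenever $c^{(1)}\rho_1\neq0$. The fundamental one has $f>0$ for every $s_0$ exactly when $|c^{(1)}|\rho_1^2<2$.

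**Corollary 4.2.** *With $e(p)=p^n{\rm e}^{(p-1/p)t}$, the Pfaffians of Theorems 3.1 and 4.1 solve the semi-discrete system (1.2) wherever the values of $f$ involved are nonzero.*

**Proof.** The identities above hold for real $m$ as well. With $m=t/a$, all entries are analytic in $(a,t)$ near $a=0$. The terms of order $a$ in (2.2)–(2.3) are (2.1). $\square$

This supplies the mixed solitons asked for in [4] and the rogue waves asked for in [5].

## 5. Convergence to the continuous coupled YO system

From now on $\gamma=1-a^2$, $w=\ln u$, and $T$ is the shift $n\to n+1$. Let $\mathcal M_a$ be the map $(S,w)\mapsto(\tilde S,\tilde w)$ defined by (2.4) near zero. Our scheme is the symmetric composition

$$
\Psi=\mathcal M_{-a}^{-1}\circ\mathcal M_a:\ (S,w)\mapsto(S',w').
$$

It consists of one sweep in each direction and conserves all the densities of Theorem 2.1. Let $v^\pm$ and $W^\pm$ belong to the factors $\mathcal M_{\pm a}$. Then

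$$w'=w+(T-1)\Xi,\qquad\Xi=\ln v^+-\ln v^-.$$

**Lemma 5.1.** *Let $a_0<1$. There is a ball about $0$ in $\ell^\infty$ on which $\Psi$ is defined and analytic for all $|a|\le a_0$. Let $\Psi_{jk}$ and $\Xi_{jk}$ be the Taylor terms of $S'-S$ and $\Xi$ of degree $j$ in $(S,\bar S)$ and degree $k$ in $w$.*

*(i) Each term is a translation-invariant multilinear operator with an exponentially decaying kernel of size $O(a)$. On bounded subsets of $\ell^\infty$, the map $(s,L)\mapsto\Psi_{jk}(\varepsilon^{3/2}s,\varepsilon^2L/2)$ has $\ell^2$ Lipschitz constant at most $C|a|(C\varepsilon^{3/2})^j(C\varepsilon^2)^k$, with $C$ independent of $j,k,a,\varepsilon$. The same holds for $\Xi_{jk}$.*

*(ii) $\Psi_{jk}=0$ for even $j$, and $\Xi_{jk}=0$ for $j$ odd or zero.*

*(iii) The part of $S'$ that is linear in $S$ equals $F(H)S$, where*

$$F(h)=\frac{\gamma-{\rm i}ah}{\gamma+{\rm i}ah},\qquad H=u(T+T^{-1}).$$

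*(iv) $\Psi_{30}$ vanishes on constant sequences.*

*(v) With $\hat S=(1+{\rm i}aT^{-1})^{-1}(1-{\rm i}aT)S$,*

$$
\Xi_{20}(S)=2a\gamma(1+a^2T)^{-1}\sum_\mu c^{(\mu)}{\rm Re}\Big[\big((1+a^2T^2)^{-1}\hat S^{(\mu)}\big)\,\overline{T^{-1}\hat S^{(\mu)}}\Big].
$$

**Proof.** Treat $S$ and $\bar S$ as independent variables, and let $a$ be complex with $|a|\le(1+a_0)/2$. At the vacuum, the linearization of (2.4) in $(\tilde S,\bar{\tilde S},v)$ is diagonal, with entries $1\pm{\rm i}aT^{-1}$ and $1+a^2T^{-1}$. For the inverse step the entries are $1\mp{\rm i}aT$ and $1+a^2T$. All of these have inverses with exponentially decaying kernels. The implicit function theorem therefore gives $\Psi$ and $\Xi$, holomorphic in $(a,S,\bar S,w)$.

(i) Each Taylor term is built from finitely many products and such convolutions. On a small ball, the linearized equations are small perturbations of the vacuum ones in both $\ell^\infty$ and $\ell^2$. So the derivatives of $\Psi$ and $\Xi$ are bounded holomorphic functions with values in the operators on $\ell^2$. Cauchy's estimates give the stated bounds. The factor $|a|$ comes from Schwarz's lemma, because $\Psi={\rm id}$ and $\Xi=0$ at $a=0$.

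(ii) Equations (2.4) are invariant under $S\to{\rm e}^{{\rm i}\varphi}S$. For $S=0$ they depend on $a$ only through $a^2$, so $v^+=v^-$.

(iii) At $S=0$, the linearized step in the variable $q$ is $M_a=(1+aWT^{-1})^{-1}(1+aWT)$. Identity (2.10) with $q=0$ says that $M_a(\gamma-aK)\psi=TY$. The right side is even in $a$. Hence $M_{-a}^{-1}M_a=(\gamma+aK)(\gamma-aK)^{-1}$. In the variable $S$, the operator $K$ becomes $-{\rm i}H$.

(iv) For constant $S$ and $u=1$, all quantities are constant and $\tilde u=u'=1$. Equations (2.4) give

$$
\begin{aligned}
S'&={\rm e}^{-2{\rm i}(\arctan aW^++\arctan aW^-)}S,\\
\frac1{W^\pm}-a^2W^\pm&=\gamma\pm a\cos(2\arctan aW^\pm)\sum_\mu c^{(\mu)}|S^{(\mu)}|^2 .
\end{aligned}
$$

The quadratic terms of $W^+$ and $W^-$ are opposite, so they cancel in the phase.

(v) Write the last equation of (2.4) as

$$v_n^+=\gamma+\frac{a^2\tilde u_{n-1}\tilde u_n}{v^+_{n+1}}+a\sum_\mu c^{(\mu)}{\rm Re}\Big(S_n^{(\mu)}\overline{\tilde S_{n-1}^{(\mu)}}\Big).$$

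The equation for $v^-$ is the same with $-a$ and $S'$ in place of $a$ and $S$. Subtract the two and keep the quadratic terms at $w=0$. To first order, $\tilde S=\hat S$ and $S+S'=2\gamma(1+a^2T^2)^{-1}\hat S$, which gives the formula. $\square$

For a mesh size $\varepsilon\le1$, let $D=(T-1)/\varepsilon$ and

$$\|\varphi\|^2=\varepsilon\sum_n|\varphi_n|^2,\qquad\|\varphi\|_1=\|\varphi\|+\|D\varphi\|.$$

We use the elementary inequalities

$$
\|\varphi\|_\infty\le C\|\varphi\|_1,\quad\|\varphi\|_\infty\le\varepsilon^{-1/2}\|\varphi\|,\quad\|\varphi\|_1\le3\varepsilon^{-1}\|\varphi\|,\quad\|\varphi\chi\|_1\le C\|\varphi\|_1\|\chi\|_1 .
$$

For samples of a function on $\mathbb R$, we also have $\|\varphi\|\le C\|\varphi\|_{H^1}$ and $\|\varphi\|_1\le C\|\varphi\|_{H^2}$. Define the time step and the phase

$$
\delta=\frac{2a(1-a^2)}{(1+a^2)^2}\,\varepsilon^2,\qquad\vartheta=4\arctan a .
$$

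**Theorem 5.1.** *Let $(S,L)\in C([0,t_*];H^6(\mathbb R))$ solve (1.1), and let $0<a\le a_0<1$. Put*

$$
S^0_n=\varepsilon^{3/2}S(\varepsilon n,0),\qquad w^0_n=\tfrac12\varepsilon^2L(\varepsilon n,0),\qquad(S^m,w^m)=\Psi^m(S^0,w^0).
$$

*There are $\varepsilon_0>0$ and $C$, independent of $a$, with the following property. For $\varepsilon\le\varepsilon_0$ and $m\delta\le t_*$, the iterates exist and*

$$
\big\|\varepsilon^{-3/2}{\rm e}^{{\rm i}m\vartheta}S^m-S(\cdot,m\delta)\big\|_1+\big\|2\varepsilon^{-2}w^m-L(\cdot,m\delta)\big\|\le C\varepsilon^2 .\tag{5.1}
$$

*The solution of (1.2) with the same initial data exists up to time $t_*/\varepsilon^2$. At time $t/\varepsilon^2$ it satisfies (5.1) with $m\delta$ replaced by $t$ and $m\vartheta$ by $2t/\varepsilon^2$.*

**Proof.** Note that $\delta$ is comparable to $a\varepsilon^2$, uniformly in $a$, and that $F(2)={\rm e}^{-{\rm i}\vartheta}$. Let $(s,L)$ denote the rescaled variables appearing in (5.1). By Lemma 5.1, the scheme reads

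$$
\begin{aligned}
s'&=\mathcal F(L)s+\varepsilon^3\mathcal C(s)+\mathcal R_1,&\qquad\mathcal F(L)s&=Us+\varepsilon^2\mathcal B(L,s)+\mathcal R_3,\\
L'&=L+2\varepsilon(T-1)\Xi_{20}(s)+(T-1)\mathcal R_2 .
\end{aligned}
$$

Here $\mathcal F(L)=F(H)/F(2)$, the operator $U=\mathcal F(0)$ is a unitary convolution, $\mathcal C={\rm e}^{{\rm i}\vartheta}\Psi_{30}$ and $\mathcal B=\frac12{\rm e}^{{\rm i}\vartheta}\Psi_{11}$. The remainders $\mathcal R_1,\mathcal R_2,\mathcal R_3$ vanish at zero and commute with $T$. On bounded subsets of $\ell^\infty$, their $\ell^2$ Lipschitz constants are $O(a\varepsilon^5)$, $O(a\varepsilon^3)$ and $O(a\varepsilon^4)$, respectively.

*Step 1: consistency.* Insert the exact solution $(s_*,L_*)$, and let $T$ act on functions as translation by $\varepsilon$. We have

$$
\frac{F(h)}{F(2)}=1-\frac{{\rm i}\delta}{\varepsilon^2}(h-2)+\frac{d\,(h-2)^2}{\gamma+{\rm i}ah},
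$$

with a constant $d=O(a^2)$. In $H^2$,

$$(H-2)s_*=\varepsilon^2(s_{*xx}+L_*s_*)+O(\varepsilon^4),\qquad(H-2)^2s_*=O(\varepsilon^4).$$

The operator $(\gamma+{\rm i}aH)^{-1}$ is bounded in $\|\cdot\|_1$, because $H$ is an $O(\varepsilon^2)$ perturbation of the self-adjoint operator $T+T^{-1}$. Hence $\mathcal F(L_*)s_*=s_*+\delta s_{*t}+O(a\varepsilon^4)$ in $\|\cdot\|_1$.

By (i) and (iv) of the lemma, $\mathcal C(s_*)=O(a\varepsilon)$ in $H^2$. Also $\|\mathcal R_1\|_1\le3\varepsilon^{-1}\|\mathcal R_1\|=O(a\varepsilon^4)$.

For the long wave, put $\nu=a^2/(1+a^2)$. On smooth functions, up to $O(\varepsilon^2)$,

$$
(1+a^2T^j)^{-1}\simeq(1+a^2)^{-1}T^{-j\nu},\qquad\hat s\simeq{\rm e}^{-{\rm i}\vartheta/2}T^{2\nu}s,\qquad{\rm Re}\big(s\,\overline{T^{2\nu-1}s}\big)\simeq T^{\nu-1/2}|s|^2 .
$$

By (v), it follows that

$$\Xi_{20}(s_*)=\frac{\delta}{\varepsilon^2}T^{-1/2}\sum_\mu c^{(\mu)}|s_*^{(\mu)}|^2+O(a\varepsilon^2)\quad\text{in }H^2 .$$

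Thus $2\varepsilon(T-1)\Xi_{20}(s_*)=\delta L_{*t}+O(a\varepsilon^4)$ in $H^1$. Moreover,

$$(T-1)\mathcal R_2=\mathcal R_2(Ts_*,TL_*)-\mathcal R_2(s_*,L_*)=O(a\varepsilon^4)\quad\text{in }\|\cdot\|.$$

Since $s_{*tt}$ and $L_{*tt}$ are bounded in $H^2$, the residuals of one step are $O(\delta\varepsilon^2)$. This holds in $\|\cdot\|_1$ for $s$ and in $\|\cdot\|$ for $L$.

*Step 2: the error equations.* Let $E_m$ and $\ell_m$ be the errors in $s$ and $L$, and put $y_m=\|E_m\|_1+\|\ell_m\|$. Suppose that $y_j\le\varepsilon$ for $j\le m$. Then $s$ and $L$ are bounded in $\ell^\infty$, so the next iterate exists for small $\varepsilon$.

Since $2\varepsilon(T-1)=2\varepsilon^2D$, the product inequality gives

$$
\|\ell_{m+1}-\ell_m\|\le C\delta(y_m+\varepsilon^2).\tag{5.2}
$$

For the short wave,

$$
E_{m+1}=UE_m+\delta\beta_m+G_m,\qquad\beta_m=\frac{\varepsilon^2}\delta\,\mathcal B\big(\ell_m,s_*(m\delta)\big).
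$$

The term $G_m$ collects $\varepsilon^2\mathcal B(L_*,E_m)$, $\varepsilon^2\mathcal B(\ell_m,E_m)$, the residual, and differences with Lipschitz constant $O(a\varepsilon^3)$. Hence

$$
\|G_m\|_1\le C\delta(y_m+\varepsilon^{-1}y_m^2+\varepsilon^2)\le C\delta(y_m+\varepsilon^2).
$$

The term $\beta_m$ is controlled only in $\|\cdot\|$, which is a loss of one derivative. However, by (5.2) it varies slowly:

$$
\|\beta_m\|\le C\|\ell_m\|,\qquad\|\beta_{m+1}-\beta_m\|\le C\delta(y_m+\varepsilon^2).
$$

*Step 3: recovering the derivative.* We use a normal-form correction, in the spirit of [17]. At wave number $k$, the symbol of $U$ is ${\rm e}^{{\rm i}\varphi(k)}$, where

$$
\varphi(k)=2\arctan\frac{2a}\gamma-2\arctan\frac{2a\cos k}\gamma .
$$

It satisfies $c_0a(1-\cos k)\le\varphi(k)\le8\arctan a_0<2\pi$, with $c_0>0$ depending only on $a_0$. So the symbol of $\mathcal A=(U-1)/\delta$ satisfies ${\rm Re}\,\mathcal A\le0$ and $|\mathcal A|\ge c_1|D|^2$, where $c_1>0$ also depends only on $a_0$. Consequently $\mathcal G=(\mathcal A-1)^{-1}$ obeys $\|\mathcal G\chi\|_1\le C\|\chi\|$.

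Put $\hat E_m=E_m+\mathcal G\beta_m$. Since $\mathcal A\mathcal G=1+\mathcal G$,

$$
\hat E_{m+1}=U\hat E_m+G_m+\mathcal G(\beta_{m+1}-\beta_m)-\delta\,\mathcal G\beta_m .
$$

The quantity $\hat y_m=\|\hat E_m\|_1+\|\ell_m\|$ is comparable to $y_m$, and $U$ preserves $\|\cdot\|_1$. Therefore

$$\hat y_{m+1}\le(1+C\delta)\hat y_m+C\delta\varepsilon^2,\qquad\hat y_0=0.$$

Gronwall's inequality gives $y_{m+1}\le C\varepsilon^2$ for $(m+1)\delta\le t_*$. For small $\varepsilon$ this is at most $\varepsilon$, which closes the induction and proves (5.1).

*Step 4: the semi-discrete system.* Fix $\varepsilon$ and let $a\to0$. On a ball in $\ell^\infty$ we have $\Psi={\rm id}+2a\mathcal X+O(a^2)$, where $\mathcal X$ is the Lipschitz vector field of (1.2). The iterates stay well inside this ball. By the convergence of Euler's method, they tend to the solution of (1.2), which therefore exists on the whole interval. Since $\delta/\varepsilon^2\sim2a$ and $\vartheta\sim4a$, Fatou's lemma carries (5.1) to the limit. $\square$

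## 6. Conclusion and discussions

We have constructed an integrable full discretization (2.4) of the coupled YO system, with the same spectral problem as the semi-discrete system of [4]. Its Pfaffian solutions include mixed solitons and rogue waves of every order, and these pass to the semi-discrete limit. The symmetric scheme and the semi-discrete system both converge to (1.1) at second order. The following questions are not settled here.

1. The time step in Theorem 5.1 satisfies $\delta\le\varepsilon^2/2$, with equality at $a=\sqrt2-1$. A convergent integrable scheme with $\delta$ of order $\varepsilon$ would be useful.
2. For multi-solitons and higher-order rogue waves, we proved that $f$ has no zero on $\mathbb Z^2$ for almost all parameters. We have not determined when $u>0$ everywhere, or when the semi-discrete solutions are regular for all real $t$.
3. The inverse scattering transform for (2.8) would apply to (1.2) and (2.4) at once, and remains to be developed.
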